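\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\p}{\mathfrak{p}}

\title{Ore's problem for quaternion groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any quaternion division algebra $Q$ over a number field $K$, we determine which elements of the norm one group $Q^1$ are commutators. The local-global principle holds outside an explicit set of exceptions, which is nonempty already for Hamilton's quaternions over $\mathbb{Q}$. We deduce the answer to Ore's problem for the simple groups $Q^1/\{\pm1\}$. Such a group contains a non-commutator if and only if $Q$ splits at some real place, $-1$ is a square at every dyadic place, and $\mathbb{F}_3$ is not a residue field of $K$.
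\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every element of a finite nonabelian simple group is a commutator, as was conjectured by Ore \cite{Ore} and proved by Liebeck--O'Brien--Shalev--Tiep \cite{LOST}. The statement is false for general infinite simple groups \cite{BG}, but it holds for many of those that come from algebraic groups. It is known for compact Lie groups \cite{Go}, over algebraically closed fields \cite{Ree}, for $\PSL_n$ \cite{Th}, and for all split groups over infinite fields \cite{EG}. We refer to \cite{GKP} for a survey.

These proofs rely on unipotent elements or on the divisibility of tori, and an anisotropic group over a number field offers neither. The smallest such groups are the groups $Q^1$ of elements of reduced norm one in a quaternion division algebra $Q$ over a number field $K$. Their normal structure was the subject of a conjecture of Kneser \cite{Kn}. Platonov--Rapinchuk \cite{PR} proved that the commutator subgroup of $Q^1$ is defined by local conditions, and Margulis \cite{Ma} proved that $Q^1/\{\pm1\}$ is simple exactly when $Q$ splits at every finite place. We know of no earlier answer to Ore's question for these simple groups. In this article we give one, by describing the set of commutators of $Q^1$ for every $Q$.

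For a place $v$ of $K$, write $Q_v=Q\otimes_KK_v$. If $v$ is finite, the same letter denotes its normalised valuation. Let $h\in Q^1\setminus\{\pm1\}$ have reduced trace $t$, and let $\mathfrak{d}$ be the relative discriminant of the quadratic extension $L=K(h)$. We call $h$ \textit{exceptional} if there is $\tau\in K$ with the following properties:
\begin{itemize}
\item[(E1)] $\tau^2=t+2$;
\item[(E2)] $v\big((t-2)/(8\tau)\big)\ge v(\mathfrak{d})$ for every finite place $v$ that does not split in $L$;
\item[(E3)] the number of places $v$ at which $Q$ ramifies and $|\tau+2|_v<|\tau-2|_v$ is odd.
\end{itemize}

\begin{ThmA}\label{Thm-A}
Suppose that $h\in Q^1$ is a commutator in $Q_v^1$ for every place $v$. Then, $h$ is a commutator in $Q^1$ if and only if it is not exceptional.
\end{ThmA}

For $h\ne\pm1$, the local hypothesis is automatic except at the finite places where $Q$ ramifies (Lemma \ref{Lem-local}). Exceptions do occur: the rational Hamilton quaternion
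$$
\tfrac{1}{49}(-47+8\mathbf{i}+8\mathbf{j}+8\mathbf{k})
$$
is a commutator of unit quaternions over $\mathbb{R}$ and over every $\mathbb{Q}_p$, but not over $\mathbb{Q}$ (Example \ref{Ex-Ham}). For products of $g\ge2$ commutators, the local-global principle has no exceptions (Corollary \ref{Cor-genus}). The commutator length of every element of $Q^1$ is thus determined by local data.

For the simple groups, the answer takes the following form.

\begin{ThmA}\label{Thm-B}
Suppose that $Q$ splits at every finite place. The simple group $Q^1/\{\pm1\}$ contains an element that is not a commutator if and only if all of the following hold:
\begin{itemize}
\item[(i)] $Q$ splits at some real place of $K$;
\item[(ii)] $-1$ is a square in $K_v$ for every place $v$ above $2$;
\item[(iii)] no place of $K$ has residue field $\mathbb{F}_3$.
\end{itemize}
In that case, the non-commutators form infinitely many conjugacy classes, and each of them is a product of two commutators.
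\end{ThmA}

In particular, every element is a commutator if $Q$ is totally definite or $[K:\mathbb{Q}]$ is odd. The first counterexamples appear in degree four. For
$$
K=\mathbb{Q}(\sqrt2,\sqrt7),\qquad Q=(-1,2+\sqrt7)_K,
$$
no involution of $Q^1/\{\pm1\}$ is a commutator (Example \ref{Ex-simple}), although every element of this group becomes a commutator over every completion. Together with Thompson's theorem for $\PSL_2$, Theorem \ref{Thm-B} settles Ore's problem for the simple groups of type $A_1$ over number fields. We do not treat anisotropic groups of other types.

The proofs have three steps. We first turn the equation $[A,B]=h$ into two conditions on the single scalar $\tr A$. They ask for a rational point of a Ch\^atelet surface at which a given Brauer class takes the value $Q$, so the theorem of Colliot-Th\'el\`ene--Sansuc--Swinnerton-Dyer \cite{CSS} applies. When $t+2$ is a square, the surface has a second Brauer class. The next step is to compute its values at all places, including the wildly ramified ones, and this produces (E2) and (E3). Finally, a non-commutator in $Q^1/\{\pm1\}$ amounts to an element $h$ such that $h$ and $-h$ are both exceptional. We construct these using Kai's theorem on prime values of linear forms \cite{Kai}. That theorem is needed only for the construction in Theorem \ref{Thm-B}; the two examples are independent of it.

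The closest earlier work concerns integral points in the split case. Ghosh--Meiri--Sarnak \cite{GMS} showed that the local-global principle for commutators can fail in $\SL_2(\mathbb{Z}[1/p])$, because of reciprocity obstructions on the Markoff surface $x^2+y^2+z^2-xyz=t+2$. Our Ch\^atelet surface is birational to that surface, whose Brauer group was computed by Loughran--Mitankin \cite{LM} and Colliot-Th\'el\`ene--Wei--Xu \cite{CWX}. Over a number field, the split group gives no obstruction, since every noncentral element of $\SL_2(K)$ is a commutator. When $t+2$ is not a square, the pair of norm equations that we obtain is of the type studied by Colliot-Th\'el\`ene--Coray--Sansuc \cite{CCS}.

\section{Preliminaries}

\subsection{Quaternion algebras and symbols}\label{subsec-symb}\hfill

Let $F$ be a field of characteristic zero. We denote by $\tr$ and $N$ the reduced trace and norm of a quaternion algebra over $F$, and we put $[A,B]=ABA^{-1}B^{-1}$. An element $p$ of trace zero is called pure; it satisfies $p^2=-N(p)$. For $x,y\in F^{\ast}$, the symbol $(x,y)$ denotes the algebra generated by two anticommuting elements with squares $x$ and $y$, as well as its Brauer class. It is bimultiplicative, and it is trivial if and only if $y$ is a norm from $F[\sqrt x]$. The symbols $(x,-x)$ and $(x,1-x)$ are trivial, and
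\begin{equation}\label{eq-sum}
(x,y)=(-xy,x+y)\qquad\text{if }x+y\ne0.
\end{equation}

Over the number field $K$, we write $(x,y)_v\in\{\pm1\}$ for the Hilbert symbol at $v$. We put $\epsilon_v=1$ if $Q_v$ is split and $\epsilon_v=-1$ otherwise. These signs determine $Q$. Hilbert reciprocity gives $\prod_v\epsilon_v=1$ and $\prod_v(x,y)_v=1$ for $x,y\in K^{\ast}$.

Let $v$ be finite, with maximal ideal $\p$, and let $\kappa\in K_v^{\ast}$ be a nonsquare. Let $f$ be the valuation of the discriminant of $K_v(\sqrt\kappa)/K_v$. It is also the conductor exponent of the character $\chi=(\,\cdot\,,\kappa)_v$. We will use the following standard facts.
\begin{itemize}
\item The character $\chi$ is trivial on $1+\p^{\max(f,1)}$. If $f=0$, then $\chi(x)=(-1)^{v(x)}$.
\item If $f\ge2$, then $v$ lies above $2$, and $\psi(s):=\chi(1+s)$ is a nontrivial additive character of $\p^{f-1}/\p^f$.
\item If $v(\kappa)\ge0$, then $v(4\kappa)-f$ is even and nonnegative, since $4\kappa$ is the discriminant of the order generated by $\sqrt\kappa$.
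\end{itemize}

\subsection{Ch\^atelet surfaces}\hfill

Let $d\in K^{\ast}$ be a nonsquare and let $P\in K[a]$ be monic and separable of degree four. Let $X$ be a smooth projective compactification of the surface
$$
U:\quad y^2-dz^2=P(a)\ne0.
$$

\begin{Thm}(\cite{CSS}; see also \cite[Chapter 7]{Sk})\label{Thm-CSS}
The following assertions hold:
\begin{itemize}
\item[(i)] For every monic quadratic factor $P_1\in K[a]$ of $P$, the class $(P_1(a),d)$ lies in $\Br X$. These classes generate $\Br X$ modulo the image of $\Br K$.
\item[(ii)] The set $X(K)$ is dense in the set of those $(M_v)\in\prod_vX(K_v)$ that satisfy $\sum_v\operatorname{inv}_v\gamma(M_v)=0$ for every $\gamma\in\Br X$.
\end{itemize}
\end{Thm}

Recall also that a class in $\Br X$ is locally constant on each $X(K_v)$. Since $X$ is projective, it vanishes on $X(K_v)$ for almost all $v$.

\subsection{Prime values of linear forms}\hfill

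Over $\mathbb{Q}$, the next statement is a consequence of the work of Green, Tao and Ziegler; see \cite{HSW}. Its extension to number fields is due to Kai. By a cone we mean a set stable under positive scalars.

\begin{Thm}(\cite{Kai})\label{Thm-Kai}
Let $l_1,\ldots,l_n$ be pairwise nonproportional linear forms in two variables over $K$, and let $S$ be a sufficiently large finite set of finite places. Choose a nonempty open subset $U_v\subset K_v^2$ for each $v\in S$, and a nonempty open cone $U_v\subset K_v^2$ for each real place $v$. Then, there is a pair $(p,q)$ of $S$-integers, lying in every $U_v$, such that each $l_i(p,q)$ generates a nonzero prime ideal of the ring of $S$-integers.
\end{Thm}

\section{The commutator equation}

In \S\ref{subsec-red} we reduce the commutator equation to two equalities of symbols, and in \S\ref{subsec-loc} we examine them over the completions of $K$. For an element $h$ of norm one, we always write
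$$
t=\tr h,\qquad d=t-2,\qquad m=t+2.
$$
Thus, $m=d+4$, $N(1-h)=-d$ and $N(1+h)=m$. In a division algebra, $h\ne\pm1$ implies $dm\ne0$.

\subsection{Reduction to one variable}\label{subsec-red}\hfill

\begin{Prop}\label{Prop-red}
Let $H$ be a quaternion algebra over a field $F$ of characteristic zero, and let $h\in H^1$ satisfy $dm\ne0$. If there is $a\in F$ such that
\begin{equation}\label{eq-Y}
a^2\notin\{4,m\}\qquad\text{and}\qquad(a^2-4,d)=(a^2-m,d)=H,
\end{equation}
then $h$ is a commutator in $H^1$. If $H$ is a division algebra, the converse holds.
\end{Prop}
\begin{proof}
Since $(a^2-4)+(m-a^2)=d$, the identity (\ref{eq-sum}) gives
\begin{equation}\label{eq-conic}
(a^2-4,m-a^2)=\big((a^2-4)(a^2-m),d\big)
\end{equation}
whenever $a^2\notin\{4,m\}$.

Suppose that $a$ satisfies (\ref{eq-Y}). Choose anticommuting pure elements $u,w\in H$ with $u^2=a^2-m$ and $w^2=d$, and put
$$
A=\tfrac12(a+u+w),\qquad A'=\tfrac12(a+u-w).
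$$
Both have norm $(m-d)/4=1$, and $uAu^{-1}=A'$. By (\ref{eq-conic}), the scalar $N(u)=m-a^2$ is the norm of some $c\in F[A]\cong F[\sqrt{a^2-4}]$. Then, $B=uc^{-1}$ has norm one and $BAB^{-1}=A'$. The commutator $h'=[A,B]=AA'^{-1}$ satisfies $N(1-h')=N(w)=-d$, so it has trace $t$. The noncentral elements $h$ and $h'$ have the same characteristic polynomial, and are therefore conjugate under $H^{\ast}$. As $H^{\ast}$ normalises $H^1$, the element $h$ is a commutator in $H^1$.

Conversely, suppose that $H$ is a division algebra and $h=[A,B]$ with $A,B\in H^1$. Put $a=\tr A$ and $A'=BAB^{-1}$. We have $a^2\ne4$, because $A$ is not central. The pure parts $p$ and $p'$ of $A$ and $A'$ both have square $(a^2-4)/4$. Hence $u=p+p'$ and $w=p-p'$ anticommute, and $u^2+w^2=a^2-4$. From $w=A-A'=(h-1)A'$ we obtain $w^2=d$, and so $u^2=a^2-m$.

If $u\ne0$, then $a^2\ne m$ and $H=(a^2-m,d)$. Moreover, $uAu^{-1}=A'$, so $B^{-1}u$ commutes with $A$. It thus lies in $F[A]$, and its norm is $m-a^2$. By (\ref{eq-conic}), we have $(a^2-4,d)=(a^2-m,d)$.

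If $u=0$, then $m=a^2$ is a square and $B$ anticommutes with $w=2p$. Thus, $B$ is pure, $B^2=-1$ and $H=(-1,d)$. In this case, (\ref{eq-Y}) holds with $0$ in place of $a$.
\end{proof}

\subsection{Local commutators}\label{subsec-loc}\hfill

Let $h\in Q^1\setminus\{\pm1\}$. For each place $v$, define
$$
Y_v=\{a\in K_v\mid a^2\notin\{4,m\},\ (a^2-4,d)_v=(a^2-m,d)_v=\epsilon_v\}.
$$

\begin{Lem}\label{Lem-local}
The element $h$ is a commutator in $Q_v^1$ if and only if $Y_v\ne\emptyset$. Moreover:
\begin{itemize}
\item[(i)] If $Q_v$ is split or $v$ is archimedean, then $Y_v\ne\emptyset$.
\item[(ii)] If $v$ is finite, $v\nmid2$ and $\epsilon_v=-1$, then $Y_v\ne\emptyset$ if and only if $v(d)>0$.
\end{itemize}
\end{Lem}
\begin{proof}
If $Q_v$ is split, then $Y_v$ contains every $a$ of large absolute value, because $a^2-4$ and $a^2-m$ are then squares. With this, the first assertion follows from Proposition \ref{Prop-red}. If $v$ is real and $\epsilon_v=-1$, then $d<0<m$ at $v$, and so $0\in Y_v$. This proves (i).

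In (ii), the group $Q_v^1$ consists of units of the maximal order, whose residue ring is a finite field. A commutator reduces to $1$, which gives $v(d)=v(N(1-h))>0$. Conversely, suppose that $v(d)>0$. Then, $m=4+d$ is a square. Since $K_v(h)$ is a field, $dm=t^2-4$ is not a square, and neither is $d$. If $v(d)$ is even, then $2+\pi\in Y_v$ for a uniformiser $\pi$. If $v(d)$ is odd, then $Y_v$ contains any integral $a$ for which $a^2-4$ reduces to a nonsquare. One obtains such an $a$ by lifting the trace of a norm one element other than $\pm1$ in the quadratic extension of the residue field.
\end{proof}

\section{Local invariants}

In this section, we fix $h\in Q^1\setminus\{\pm1\}$ and assume that $m=\tau^2$ with $\tau\in K^{\ast}$. Then, $d=\tau^2-4$ and $L=K(\sqrt d)$. The main result is stated in \S\ref{subsec-inv}. We prove it in \S\ref{subsec-tame}, apart from a wildly ramified case that is treated in \S\ref{subsec-wild}.

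\subsection{The sets $\Sigma_v$}\label{subsec-inv}\hfill

\begin{Defn}
Put $\kappa=(\tau-2)/(\tau+2)$ and
$$
\Sigma_v=\big\{\big((a+2)(a+\tau),d\big)_v\ \big|\ a\in Y_v\big\}\subset\{\pm1\}.
$$
We call $v$ \textit{rigid} if it is archimedean, or splits in $L$, or satisfies $v(d/(8\tau))\ge v(\mathfrak{d})$.
\end{Defn}

Almost all places are rigid, and (E2) says that all of them are.

\begin{Prop}\label{Prop-Sigma}
Suppose that $Y_v\ne\emptyset$. Then,
$$
\Sigma_v=\begin{cases}
\{1\} & \text{if $v$ is rigid and $|\kappa|_v\le1$,}\\
\{\epsilon_v\} & \text{if $v$ is rigid and $|\kappa|_v>1$,}\\
\{1,-1\} & \text{if $v$ is not rigid.}
\end{cases}
$$
\end{Prop}

We begin with two reductions. If $d$ is a square in $K_v$, then all the symbols are trivial, $\epsilon_v=1$, and the proposition is clear. So we assume that $\chi:=(\,\cdot\,,d)_v$ is nontrivial. Next, replacing $\tau$ by $-\tau$ preserves rigidity and inverts $\kappa$. It multiplies $\Sigma_v$ by $\epsilon_v$, since $\chi(a^2-\tau^2)=\epsilon_v$ on $Y_v$. So we also assume that $|\kappa|_v\le1$.

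Note that $\kappa\ne0,\pm1$, and that $\chi=(\,\cdot\,,\kappa)_v$ because $\kappa=d/(\tau+2)^2$. In particular,
\begin{equation}\label{eq-kappa}
\chi(-\kappa)=\chi(1-\kappa)=1.
\end{equation}
For $x\in K_v\setminus\{0,\kappa,\kappa^{-1}\}$, put
$$
T(x)=\big(\chi(x),\ \chi(1-\kappa x),\ \chi(1-\kappa x^{-1})\big).
$$

\begin{Lem}\label{Lem-T}
A sign $b$ lies in $\Sigma_v$ if and only if $T(x)=(\epsilon_v,b,b)$ for some $x$.
\end{Lem}
\begin{proof}
As $T$ is locally constant, we may restrict to $x\ne1$. The substitution $a=2(1+x)/(1-x)$ is a bijection from $K_v\setminus\{0,1,\kappa^{\pm1}\}$ to $K_v\setminus\{\pm2,\pm\tau\}$, and
$$
a-2=\frac{4x}{1-x},\quad a+2=\frac{4}{1-x},\quad a-\tau=\frac{(\tau+2)(x-\kappa)}{1-x},\quad a+\tau=\frac{(\tau+2)(1-\kappa x)}{1-x}.
$$
Thus, $\chi(a^2-4)=\chi(x)$, and $\chi(a^2-m)$ is the product of the three entries of $T(x)$. Since $\tau+2=4/(1-\kappa)$, equation (\ref{eq-kappa}) gives $\chi((a+2)(a+\tau))=\chi(1-\kappa x)$.
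\end{proof}

If $v$ is finite, we write $e=v(\kappa)\ge0$ and $f=v(\mathfrak{d})$; congruences are modulo $\p$ unless stated otherwise. We have $8\tau/d=\kappa^{-1}-\kappa$. Therefore, $v$ is rigid if and only if
\begin{equation}\label{eq-rigid}
e\ge\max(f,1),\qquad\text{or}\qquad e=f=0\ \text{ and }\ \kappa^2\not\equiv1.
\end{equation}

\subsection{Real places and finite places with $e\ge f$}\label{subsec-tame}\hfill

\begin{Lem}
Proposition \ref{Prop-Sigma} holds if $v$ is real, or if $v$ is finite and $e\ge f$.
\end{Lem}
\begin{proof}
Suppose that $v$ is real or that $e\ge\max(f,1)$. Then, $v$ is rigid and $|\kappa|_v<1$. Moreover, $\chi(1-y)=1$ whenever $|y|_v\le|\kappa|_v$. This bound is satisfied by one of $\kappa x$ and $\kappa x^{-1}$. Hence one of the last two entries of $T(x)$ is always $1$, and $\Sigma_v=\{1\}$.

It remains to treat $e=f=0$, where $\chi(x)=(-1)^{v(x)}$. Suppose that $T(x)=(\epsilon_v,b,b)$. If $v(x)\ne0$, then the valuations of $1-\kappa x$ and $1-\kappa x^{-1}$ are $0$ and $-|v(x)|$ in some order; so $b=1$ and $v(x)$ is even. In every case we obtain $\epsilon_v=1$. As $T(1)=(1,1,1)$, we have $1\in\Sigma_v$. We also see that $b=-1$ forces $v(x)=0$ and $\kappa x\equiv\kappa x^{-1}\equiv1$, whence $\kappa^2\equiv1$.

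Conversely, suppose that $\kappa^2\equiv1$, and let $\pi$ be a uniformiser. Define $x$ by $\kappa x=1+\pi^j$, where $j=3$ if $v(1-\kappa^2)=1$ and $j=1$ otherwise. Then, $v(1-\kappa x)=j$ and
$$
v(1-\kappa x^{-1})=v(\kappa x-\kappa^2)=v(1-\kappa^2+\pi^j)=1.
$$
Thus, $T(x)=(1,-1,-1)$. By (\ref{eq-rigid}), we have shown that $-1\in\Sigma_v$ exactly when $v$ is not rigid.
\end{proof}

\subsection{Finite places with $e<f$}\label{subsec-wild}\hfill

These places are not rigid, and we must show that both signs occur. By \S\ref{subsec-symb}, the integers $e$ and $f$ have the same parity. Hence $f\ge e+2$, the place $v$ lies above $2$, and the character $\psi$ of $\p^{f-1}/\p^f$ is defined. The following two lemmas complete the proof of Proposition \ref{Prop-Sigma}.

\begin{Lem}
If $e<f$ and $\kappa\not\equiv1$, then $\Sigma_v=\{1,-1\}$.
\end{Lem}
\begin{proof}
The element $\lambda=\kappa/(1-\kappa)$ has valuation $e$. Let $x=1+s$ with $s\in\p^{f-1-e}\subset\p$. We have
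$$
1-\kappa x=(1-\kappa)(1-\lambda s),\qquad1-\kappa x^{-1}=(1-\kappa)(1+\lambda sx^{-1}).
$$
The elements $-\lambda s$, $\lambda sx^{-1}$ and $\lambda s$ lie in $\p^{f-1}$ and agree modulo $\p^f$. By (\ref{eq-kappa}),
$$
T(x)=\big(\chi(1+s),\ \psi(\lambda s),\ \psi(\lambda s)\big).
$$
It suffices to see that the first two entries can be prescribed independently. If $e\ge1$, we first choose $s$ to fix $\psi(\lambda s)$. Adding to $s$ an element $s_0\in\p^{f-1}$ leaves this value unchanged and multiplies $\chi(1+s)$ by $\psi(s_0)$. If $e=0$, the first two entries are $\psi(s)$ and $\psi(\lambda s)$. Since $\lambda$ and $\lambda-1=(2\kappa-1)/(1-\kappa)$ are units, these are distinct nontrivial characters of order two, and so they are independent.
\end{proof}

\begin{Lem}
If $e<f$, $\kappa\equiv1$ and $Y_v\ne\emptyset$, then $\Sigma_v=\{1,-1\}$.
\end{Lem}
\begin{proof}
Put $\eta=1-\kappa^2$, $r=1-\kappa x$ and $r'=\eta/r$. Then,
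$$
1-r=\kappa x,\qquad1-r'=-\kappa x\,\frac{1-\kappa x^{-1}}{1-\kappa x}.
$$
By (\ref{eq-kappa}) and Lemma \ref{Lem-T}, the set $\Sigma_v$ consists of the values of $\chi(r)$ on the solutions of
\begin{equation}\label{eq-rr}
rr'=\eta,\qquad\chi(1-r)=\chi(-1)\epsilon_v,\qquad\chi(1-r')=\epsilon_v.
\end{equation}
Choose $\omega\in1+\p^{f-1}$ with $\chi(\omega)=-1$. If $(r,r')$ is a solution with $r,r'\in\p$, then $(r\omega,r'\omega^{-1})$ is congruent to it modulo $\p^f$. It is therefore another solution, with the opposite value of $\chi(r)$. So we only need one solution in $\p\times\p$.

If $\epsilon_v=1$, we take $(1-\kappa,1+\kappa)$. If $\epsilon_v=\chi(-1)$, we take $(1+\kappa,1-\kappa)$. We are left with the case $\epsilon_v=-1$ and $\chi(-1)=1$, in which (\ref{eq-rr}) is symmetric in $r$ and $r'$. There is a solution by hypothesis, and we may assume that it has $r\notin\p$. Then, $v(\eta)\le v(r')$, and $\chi(1-r')=-1$ forces $v(r')\le f-1$. Since $\kappa$ is a unit, we have $f\le v(4)$. Thus,
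$$
v(1-\kappa)+v(1+\kappa)\le f-1<2v(2).
$$
The sum of $1-\kappa$ and $1+\kappa$ is $2$. It follows that they have the same valuation $j$, with $1\le j<v(2)$, and that their ratio is congruent to $1$. Also, $f-1-j\ge j\ge1$. Choose $s\in\p^{f-1-j}$ with $\psi((1-\kappa)s)=-1$, and put
$$
r_1=(1-\kappa)(1+s),\qquad r_1'=(1+\kappa)(1+s)^{-1}.
$$
These elements lie in $\p$ and have product $\eta$. Modulo $\p^f$, we have
$$
1-r_1\equiv\kappa\big(1+(1-\kappa)s\big),\qquad1-r_1'\equiv-\kappa\big(1+(1-\kappa)s\big).
$$
Since $\chi(\kappa)=\chi(-\kappa)=1$, the pair $(r_1,r_1')$ solves (\ref{eq-rr}).
\end{proof}

\section{Commutators over number fields}

Theorem \ref{Thm-A} is proved in \S\ref{subsec-A} and applied to products of commutators in \S\ref{subsec-genus}. We turn to the simple groups in \S\ref{subsec-B}.

\subsection{The local-global principle}\label{subsec-A}\hfill

\begin{proof}[Proof of Theorem \ref{Thm-A}]
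The case $h=1$ is trivial. Two anticommuting elements of norm one are pure and have square $-1$. Thus, $-1$ is a commutator of norm one elements exactly when the algebra is $(-1,-1)$, and this condition can be tested locally.

Let $h\ne\pm1$. By Lemma \ref{Lem-local}, every $Y_v$ is nonempty. Since some $\epsilon_v$ equals $-1$, the element $d$ is not a square in $K$. Consider the Ch\^atelet surface $X\supset U$ with $P=(a^2-4)(a^2-m)$, and the class
$$
\alpha=(a^2-4,d)=(a^2-m,d)\in\Br X.
$$
Every $a_v\in Y_v$ satisfies $(P(a_v),d)_v=1$. It therefore lifts to a point $M_v\in U(K_v)$, and $\alpha(M_v)=Q_v$. As $\prod_v\epsilon_v=1$, every family $(M_v)$ obtained in this way is orthogonal to $\alpha$.

We claim that $h$ is a commutator as soon as one such family is orthogonal to $\Br X$. Take a finite set $S$ of places, containing those at which $Q$ ramifies, such that $\alpha$ vanishes on $X(K_v)$ for $v\notin S$. By Theorem \ref{Thm-CSS} (ii), there is $M\in X(K)$ arbitrarily close to $M_v$ for all $v\in S$. Then, $M$ lies in $U$, and $\alpha(M)$ has the same local invariants as $Q$. Hence $\alpha(M)=Q$. The coordinate $a$ of $M$ satisfies (\ref{eq-Y}), and Proposition \ref{Prop-red} proves the claim.

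If $m$ is not a square, then $h$ is not exceptional. By Theorem \ref{Thm-CSS} (i), the class $\alpha$ generates $\Br X$ modulo constants, so $h$ is a commutator.

Suppose that $m=\tau^2$. Modulo constants, $\Br X$ is now generated by $\alpha$ and $((a+2)(a+\tau),d)$. By the claim, $h$ is a commutator if there are signs $b_v\in\Sigma_v$ with $\prod_vb_v=1$. This condition is also necessary. Indeed, if $h$ is a commutator, then Proposition \ref{Prop-red} gives an element $a\in K$ lying in every $Y_v$, and Hilbert reciprocity applies to $((a+2)(a+\tau),d)$.

We now use Proposition \ref{Prop-Sigma}. If (E2) fails, then some $\Sigma_v$ contains both signs, and suitable $b_v$ exist. If (E2) holds, then each $b_v$ is uniquely determined, and
$$
\prod_vb_v=\prod_{|\kappa|_v>1}\epsilon_v.
$$
This product is $-1$ exactly when (E3) holds. The argument is valid for either square root $\tau$ of $m$, so the theorem follows.
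\end{proof}

\begin{Ex}\label{Ex-Ham}
Let $Q=(-1,-1)_{\mathbb{Q}}$, which ramifies at $2$ and $\infty$, and let $h=(-47+8\mathbf{i}+8\mathbf{j}+8\mathbf{k})/49$. We have
$$
\tau=\tfrac27,\qquad d=-\tfrac{192}{49},\qquad L=\mathbb{Q}(\sqrt{-3}),\qquad\frac{d}{8\tau}=-\tfrac{12}{7},\qquad\kappa=-\tfrac34.
$$
The prime $2$ is inert in $L$. For $a=6$, both $a^2-4=32$ and $a^2-m=1760/49$ have $2$-adic valuation $5$, so $6\in Y_2$. By Lemma \ref{Lem-local}, $h$ is a commutator over every completion. Condition (E2) holds because $\mathfrak{d}=(3)$ and $7$ splits in $L$. Condition (E3) holds because $|\kappa|_2>1>|\kappa|_{\infty}$. Hence $h$ is not a commutator in $Q^1$.
\end{Ex}

\subsection{Products of commutators}\label{subsec-genus}\hfill

The following corollary refines the description of $[Q^1,Q^1]$ in \cite{PR}. Let $R$ be the set of finite places at which $Q$ ramifies.

\begin{Cor}\label{Cor-genus}
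Let $g\ge2$. An element $h\in Q^1$ is a product of $g$ commutators in $Q^1$ if and only if it is so in $Q_v^1$ for every $v\in R$.
\end{Cor}
\begin{proof}
Only sufficiency needs a proof. For $v\in R$, let $C_v$ be the set of commutators of $Q_v^1$ other than $1$. The commutator map is a submersion at every pair whose centraliser in the Lie algebra is zero \cite{Gol}. Two noncommuting elements generate the division algebra $Q_v$, so $C_v$ is open. It is stable under inversion and has $1$ in its closure.

We first write $h=h_1\cdots h_g$ with every $h_i\in C_v$. Start from any factorisation into $g$ commutators. If all factors are trivial, replace the first two by $c$ and $c^{-1}$ with $c\in C_v$. Now some factor lies in the open set $C_v$. We replace the trivial factors by elements of $C_v$ close to $1$, and correct that factor accordingly.

The variety $V=\{(h_1,\ldots,h_g)\mid N(h_i)=1,\ h_1\cdots h_g=h\}$ is a product of $g-1$ smooth quadrics with rational points, and so it is $K$-rational. None of the functions $2+\tr h_i$ is a square in $\overline{K}(V)$, since $2+\tr$ vanishes to order one along a divisor of $\SL_2$. The points of $V(K)$ at which one of these functions takes a square value thus form a thin set. By Hilbert irreducibility with weak approximation \cite[\S3.5]{Se}, the complement of this set is dense in $\prod_{v\in R}V(K_v)$.

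We obtain a factorisation $h=h_1\cdots h_g$ in $Q^1$ such that $h_i\in C_v$ for all $v\in R$ and no $2+\tr h_i$ is a square. In particular, each $h_i$ is noncentral and not exceptional. By Lemma \ref{Lem-local} and Theorem \ref{Thm-A}, it is a commutator.
\end{proof}

\subsection{The simple groups}\label{subsec-B}\hfill

We now assume that $Q$ ramifies only at real places. For $h\ne\pm1$, the local hypothesis of Theorem \ref{Thm-A} is then automatic. Therefore, the image of $h$ in $Q^1/\{\pm1\}$ is a non-commutator if and only if $h$ and $-h$ are both exceptional. Condition (E3) now says that $\tau$ is negative at an odd number of ramified places.

\begin{proof}[Proof of Theorem \ref{Thm-B}]
Every element is a product of two commutators by Corollary \ref{Cor-genus}.

\textit{Necessity.} Suppose that $h$ and $-h$ are exceptional. Write $2+t=\tau^2$ and $2-t=\sigma^2$, so that $\tau^2+\sigma^2=4$ and $L=K(\sqrt{-1})$. Let $v$ be a finite place that does not split in $L$. Condition (E2) for $h$ and $-h$ gives
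$$
2v(\sigma)\ge v(8)+v(\tau),\qquad2v(\tau)\ge v(8)+v(\sigma).
$$
Let $\mu\le\mu'$ be the two numbers $v(\tau)$ and $v(\sigma)$. Then, $2\mu\ge v(8)+\mu'$, and so $\mu\ge v(8)$. On the other hand, $\tau^2+\sigma^2=4$ gives $\mu\le v(2)$. Hence $v(2)=\mu=\mu'=0$.

This proves (ii), and it shows that $\tau$ and $\sigma$ are units at every nonsplit finite place. A place with residue field $\mathbb{F}_3$ would not split in $L$, and $\tau^2+\sigma^2=4$ has no solution with $\tau,\sigma\in\mathbb{F}_3^{\ast}$. This proves (iii). Finally, $(\tau,-1)_v=1$ at every finite place, so $\tau$ is negative at an even number of real places. By (E3), $Q$ ramifies at an odd number of these, and (i) follows.

\textit{Sufficiency.} Assume (i), (ii) and (iii), and put $L=K(\sqrt{-1})$. By (ii), every finite place that does not split in $L$ is odd and inert. By (iii), its residue field has more than three elements. Choose a real place $v_1$ at which $Q$ ramifies and a real place $v_2$ at which it splits.

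We apply Theorem \ref{Thm-Kai} to the forms $p$, $q$, $p-q$ and $p+q$, with a set $S$ containing the places above $2$. The local conditions are the following:
\begin{itemize}
\item $0<p<-q$ at $v_1$ and $v_2$;
\item $0<q<p$ at the other real places;
\item all four forms take unit values at the inert places in $S$.
\end{itemize}
The last condition can be met because the residue fields have more than three elements. Let $(p,q)$ be the resulting pair. Let $l$ be the value of one of the four forms, and let $\mathfrak{q}\notin S$ be the prime that it generates.

The element $l$ has the same sign at $v_1$ and $v_2$, and it is positive at the other real places. Also, $(l,-1)_v=1$ for every finite $v\ne\mathfrak{q}$, since either $v$ splits in $L$, or $v$ is odd and $l$ is a unit at $v$. Reciprocity gives $(l,-1)_{\mathfrak{q}}=1$, which means that $\mathfrak{q}$ splits in $L$. Thus, $p$, $q$ and $p\pm q$ are units at every inert place. So is $p^2+q^2$, because $-1$ is not a square in the residue field. Put
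$$
x=\frac{p^2-q^2}{p^2+q^2},\qquad y=\frac{2pq}{p^2+q^2}.
$$
Then, $x^2+y^2=1$. Both $x$ and $y$ are units at the inert places, and both are negative exactly at $v_1$ and $v_2$.

The field $L$ embeds in $Q$, since $Q$ ramifies only at real places. Let $h=(x+y\sqrt{-1})^2\in Q^1$. Its trace satisfies $2+t=\tau^2$ and $2-t=\sigma^2$, with $\tau=2x$ and $\sigma=2y$. The element $(t-2)/(8\tau)=-\sigma^2/(8\tau)$ is a unit at every inert place, so (E2) holds. The only ramified place at which $\tau$ is negative is $v_1$, so (E3) holds. Hence $h$ is exceptional. Exchanging $\tau$ and $\sigma$ shows that $-h$ is exceptional as well.

Finally, we may shrink the cone at $v_1$ so that $t^2$ avoids any given finite set. This yields infinitely many conjugacy classes of non-commutators.
\end{proof}

\begin{Ex}\label{Ex-simple}
Let $K=\mathbb{Q}(\sqrt2,\sqrt7)$ and $Q=(-1,2+\sqrt7)_K$. Since $-7$ is a square in $\mathbb{Q}_2$ and $-2$ is a square in $\mathbb{Q}_3$, the element $-1$ is a square at the places above $2$ and $3$. At the other finite places, $2+\sqrt7$ is a unit. Thus, $Q$ ramifies exactly at the two real places where $\sqrt7<0$, and $Q^1/\{\pm1\}$ is simple.

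The involutions of this group are the images of the elements $h\in Q^1$ with $t=0$, such as $\sqrt{-1}$. For these we take $\tau=\sqrt2$. The extension $K(\sqrt{-1})/K$ is split above $2$ and unramified at the odd places, and $(t-2)/(8\tau)$ is a unit away from $2$. So (E2) holds. The element $\sqrt2$ is negative at exactly one of the two ramified places, so (E3) holds. The same applies to $-h$. Hence no involution of $Q^1/\{\pm1\}$ is a commutator.
\end{Ex}

\begin{thebibliography}{LOST10}

\bibitem[BG92]{BG} J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992).

\bibitem[CCS80]{CCS} J.-L. Colliot-Th\'el\`ene, D. Coray and J.-J. Sansuc, \emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles}, J. Reine Angew. Math. 320 (1980).

\bibitem[CSS87]{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. 373 and 374 (1987).

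\bibitem[CWX20]{CWX} J.-L. Colliot-Th\'el\`ene, D. Wei and F. Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020).

\bibitem[EG98]{EG} E. W. Ellers and N. Gordeev, \emph{On the conjectures of J. Thompson and O. Ore}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[GKP18]{GKP} N. Gordeev, B. Kunyavski\u{\i} and E. Plotkin, \emph{Geometry of word equations in simple algebraic groups over special fields}, Russian Math. Surveys 73 (2018).

\bibitem[GMS21]{GMS} A. Ghosh, C. Meiri and P. Sarnak, \emph{Commutators in $\SL_2$ and Markoff surfaces I}, New Zealand J. Math. 52 (2021).

\bibitem[Gol84]{Gol} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[Got49]{Go} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949).

\bibitem[HSW14]{HSW} Y. Harpaz, A. N. Skorobogatov and O. Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. 150 (2014).

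\bibitem[Kai23]{Kai} W. Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem[Kne56]{Kn} M. Kneser, \emph{Orthogonale Gruppen \"uber algebraischen Zahlk\"orpern}, J. Reine Angew. Math. 196 (1956).

\bibitem[LM21]{LM} D. Loughran and V. Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. (2021).

\bibitem[LOST10]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. 12 (2010).

\bibitem[Mar80]{Ma} G. A. Margulis, \emph{On the multiplicative group of a quaternion algebra over a global field}, Soviet Math. Dokl. 21 (1980).

\bibitem[Ore51]{Ore} O. Ore, \emph{Some remarks on commutators}, Proc. Amer. Math. Soc. 2 (1951).

\bibitem[PR79]{PR} V. P. Platonov and A. S. Rapinchuk, \emph{On the group of rational points of three-dimensional groups}, Soviet Math. Dokl. 20 (1979).

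\bibitem[Ree64]{Ree} R. Ree, \emph{Commutators in semi-simple algebraic groups}, Proc. Amer. Math. Soc. 15 (1964).

\bibitem[Ser92]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Sko01]{Sk} A. N. Skorobogatov, \emph{Torsors and rational points}, Cambridge Tracts in Mathematics 144, Cambridge University Press, 2001.

\bibitem[Tho61]{Th} R. C. Thompson, \emph{Commutators in the special and general linear groups}, Trans. Amer. Math. Soc. 101 (1961).

\end{thebibliography}
\end{document}
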